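\documentclass[10pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[Isolated points of $M$ attained by two forms]{Isolated points of the Markov spectrum attained by two forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frobenius conjectured that each point of the Markov spectrum $M$ below $3$ comes from a single class of quadratic forms. These points are isolated, and the same question can be asked about every isolated point of $M$.

We answer the wider question negatively: infinitely many isolated points of $M$ are attained by exactly two classes of forms. The two continued fractions are obtained from each other by exchanging the digits $1$ and $2$.

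The same symmetry produces a Cantor set of points of $M$ outside the Lagrange spectrum which is attached to a period of even length. In the earlier examples known to us, the period has odd length.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main results}
Let $f$ be a real indefinite binary quadratic form of discriminant $d$. Its \emph{Markov value} is $\sqrt d/\inf|f|$, where the infimum runs over $\mathbb Z^2\setminus\{0\}$. The \emph{Lagrange value} of an irrational number $\alpha$ is $\limsup_{q\to\infty}1/(q\|q\alpha\|)$. The finite Markov values form the \emph{Markov spectrum} $M$, and the finite Lagrange values form the \emph{Lagrange spectrum} $L\subset M$. Our general reference for these sets is \cite{CF}.

Two forms belong to the same \emph{class} if one is a real multiple of a $GL_2(\mathbb Z)$-transform of the other. The \emph{multiplicity} of $t\in M$ is the number of classes with Markov value $t$.

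In 1879, Markov found that the points of $M$ below $3$ are isolated. The point $3$ is their limit, and its multiplicity is uncountable.

In 1913, Frobenius \cite{Fro} raised the uniqueness conjecture, which says that every point below $3$ has multiplicity one. Its history is told in \cite{Ai}.

There are also isolated points above $3$. Perron's point $\sqrt{13}$ is the best known, and Crisp and Moran \cite{CM} proposed an infinite family of them. One may therefore ask whether uniqueness is a consequence of isolation. For the Dirichlet spectrum it is not, because the isolated point $3+2\sqrt2$ studied by Ivanov comes from three classes (see \cite{La}). We know of no earlier example in $M$.

Our main theorem provides such examples. As recalled in Section \ref{s.prelim}, classes of forms are coded by bi-infinite sequences $A$ of positive integers, and we write $m(A)$ for the Markov value. A subscript repeats a digit, a bar denotes periodic repetition, and $W^\sharp$ is the word $W$ with the digits $1$ and $2$ exchanged.

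\begin{theorem}\label{t.A}
Let $j\geq1$ and $i\geq j+3$, and put
$$W=W_{i,j}:=(2_41_4)^i\,2_4\;1_22_2\;(1_42_4)^j\,1_4\;2_21_2,\qquad t_{i,j}:=m(\overline W).$$
Then $t_{i,j}$ is an isolated point of $M$ of multiplicity exactly two. Its classes are those of $\overline W$ and $\overline{W^\sharp}$. The numbers $t_{i,j}$ are pairwise distinct, and each of them has decimal expansion $3.026667188\dots$.
\end{theorem}

The corresponding statement for the approximation of irrational numbers follows.

\begin{corollary}\label{c.A}
An irrational number has Lagrange value $t_{i,j}$ if and only if it is $GL_2(\mathbb Z)$-equivalent to one of the two inequivalent numbers $[0;\overline{W}]$ and $[0;\overline{W^\sharp}]$.
\end{corollary}

The equality $m(\overline W)=m(\overline{W^\sharp})$ comes from an exact identity. In a suitable coordinate, the blocks $1_4$ and $2_4$ act by the same M\"obius map, and so do $1_22_2$ and $2_21_2$. Most of the work goes into showing that no third sequence has a Markov value nearby.

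The identity also bears on $M\setminus L$. Freiman \cite{Fr68,Fr73} found the first points of this set, and many more have been constructed since, for example in \cite{MM1,MM2,JMM,ELMMV}. In all the published examples that we know, the points come from sequences that are forced to be periodic on one side, with a period of \emph{odd} length. Oddness makes the Markov value of the periodic sequence appear at positions of both parities, and this is what prevents a sequence from leaving the period. The exchange of digits can do the same job.

\begin{theorem}\label{t.B}
Let
$$V:=(2_41_4)^7\,2_4\;1_22_2\;1_42_41_4\;2_21_2\;(2_41_4)^2\,2_4\;1_22_2,\qquad w:=VV^\sharp,$$
so that $\overline w$ has minimal period $208$. There is an open interval $J$ with left endpoint $m(\overline w)$ such that:
\begin{itemize}
\item[(a)] every sequence with Markov value in $J$ coincides, after a shift and possibly a reversal, with $\overline w$ on a half-line;
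\item[(b)] $J\cap L=\emptyset$;
\item[(c)] $J\cap M$ has positive Hausdorff dimension.
\end{itemize}
\end{theorem}

\begin{remark}
These results say nothing about the Frobenius conjecture itself, which concerns only the points below $3$. We also do not know whether isolated points of multiplicity two accumulate at $3$, or whether the multiplicities of isolated points are bounded.
\end{remark}

\subsection{Organization of the article}
Section \ref{s.prelim} fixes the notation and describes the sequences with Markov value at most $3.027$. Section \ref{s.exchange} introduces the coordinate in which the two digits play the same role. In Section \ref{s.unique} we show that a value close to $t_{i,j}$ or to $m(\overline w)$ determines a long central block. Theorem \ref{t.A} and Corollary \ref{c.A} are proved in Section \ref{s.A}, and Theorem \ref{t.B} in Section \ref{s.B}.

The two-step scheme, in which a central block is first determined and then shown to replicate itself, goes back to Freiman; see \cite[Chapter 3]{CF}. The use of a free tail to obtain a Cantor set in $M\setminus L$ is due to Matheus and Moreira \cite{MM1}. All numerical estimates below can be checked by hand.

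\section{Some preliminaries}\label{s.prelim}

\subsection{Forms and sequences}
For a sequence $A=(a_k)_{k\in\mathbb Z}$ of positive integers, put
$$\lambda_k(A):=[a_k;a_{k+1},\dots]+[0;a_{k-1},a_{k-2},\dots],\qquad m(A):=\sup_k\lambda_k(A).$$
We use three classical facts, for which we refer to Chapters 1 and 3 and Appendix 1 of \cite{CF}.
\begin{itemize}
\item Classes of forms with finite Markov value correspond bijectively to bounded sequences, taken up to shift and reversal. The Markov value of the class of $A$ is $m(A)$.
\item The Lagrange value of $[a_0;a_1,\dots]$ is $\limsup_{k\to+\infty}\lambda_k(A)$, for any extension $A$ of its digits to the left.
\item $L$ is the closure of the set of Markov values of periodic sequences.
\end{itemize}

\subsection{Some notation}
A \emph{run} is a maximal block of equal digits, and a \emph{junction} is the boundary between two consecutive runs. Let $\Omega$ be the set of sequences in $\{1,2\}^{\mathbb Z}$ all of whose runs have length at least $2$. Infinite runs are allowed.

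A \emph{tail} of $A\in\Omega$ is a one-sided sequence $X$ obtained by starting at a junction and reading in either direction. Its continued fraction is denoted by $[0;X]$.

\subsection{Sequences with Markov value at most $3.027$}

\begin{lemma}\label{l.omega}
If $m(A)\leq3.027$, then $A\in\Omega$.
\end{lemma}

\begin{proof}
Clearly all digits are at most $3$, and a digit $3$ would give a value above $3+\frac14+\frac14$. So the digits are $1$ and $2$, and every $[0;a_k,a_{k\pm1},\dots]$ lies in $[0.366,0.733]$. At the middle digit of $121$ the value exceeds $2+2/1.733>3.15$. At the last digit of $212$ it exceeds $2+\frac23+0.366>3.03$.
\end{proof}

\begin{lemma}\label{l.table}
If $X$ is a tail of a sequence in $\Omega$, then $[0;X]$ lies in the interval given by the following table.
$$\begin{array}{c|c|c}
\textrm{length of the first run} & X \textrm{ starts with } 1 & X \textrm{ starts with } 2\\ \hline
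2 & [0.58561,\,0.58681] & [0.41897,\,0.42015]\\
3 & [0.63019,\,0.63068] & [0.41319,\,0.41340]\\
4 & [0.61324,\,0.61343] & [0.41435,\,0.41439]\\
\geq5 & [0.61733,\,0.61987] & [0.41418,\,0.41422]
\end{array}$$
\end{lemma}

\begin{proof}
Let $T_c(x)=1/(c+x)$. The convex hulls of the two columns are $I_1=[0.58561,0.63068]$ and $I_2=[0.41319,0.42015]$. Evaluation at the endpoints shows that $T_1^k(I_2)$ and $T_2^k(I_1)$ lie in the listed intervals for $k=2,3,4,5$. The last interval of column $c$ is mapped into itself by $T_c$, which covers longer runs and infinite runs. If all the runs of $X$ are finite, then $[0;X]$ is a limit of images of points of $I_1\cup I_2$ under alternating compositions of these maps.
\end{proof}

A \emph{node} is a junction between two runs of length $4$.

\begin{lemma}\label{l.junction}
Let $A\in\Omega$. Then $\lambda_k(A)<3.02$, unless $a_k$ is the digit $2$ next to a junction between two runs of length at least $3$. If such a junction is not a node, then $\lambda_k(A)>3.027$.
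\end{lemma}

\begin{proof}
We have $\lambda_k(A)<3$ at a digit $1$, and at a digit $2$ lying between two digits $2$. Consider a junction, and let $g$ and $h$ be the continued fractions of its two tails, starting with $1$ and $2$ respectively. At the adjacent digit $2$,
\begin{equation}\label{e.junction}
\lambda_k(A)=g+1/h.
\end{equation}
If one of the two runs has length $2$, this is at most $0.58681+1/0.41319<3.01$ or at most $0.63068+1/0.41897<3.02$. If both have length at least $3$ and they do not both have length $4$, it is at least $0.61324+1/0.41422>3.027$ or at least $0.61733+1/0.41439>3.03$.
\end{proof}

\section{Exchanging the digits $1$ and $2$}\label{s.exchange}

\subsection{A symmetric coordinate}
Let the letter $D$ stand for one run of length $4$, and the letter $E$ for two consecutive runs of length $2$. For a tail $X$, we write $DX$ and $EX$ for the tails obtained by placing such runs in front of $X$. A word in $D$ and $E$ prescribes only the lengths of the runs, so it represents two sequences of digits, exchanged by $\sharp$.

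Define
$$z(X):=\begin{cases}\dfrac1{12+5[0;X]}&\textrm{if $X$ starts with }1,\\[3mm]
\dfrac1{3+5/[0;X]}&\textrm{if $X$ starts with }2.\end{cases}$$
The \emph{branches} of a node are the two tails that start at the far ends of its two runs. The \emph{sum} of a node with branches $X$ and $Y$ is $S:=z(X)+z(Y)$.

\begin{lemma}\label{l.identity}
For every tail $X$,
\begin{equation}\label{e.DE}
z(DX)=\frac1{15+z(X)},\qquad z(EX)=\frac1{15-z(X)}.
\end{equation}
At the digit $2$ next to a node with sum $S$, we have $\lambda_k(A)=3+S/5$.
\end{lemma}

\begin{proof}
Put $x=[0;X]$. If $X$ starts with $1$, then
$$[0;2_4,X]=\frac{12+5x}{29+12x},\qquad [0;1_2,2_2,X]=\frac{7+3x}{12+5x}.$$
Hence $1/z(DX)=15+1/(12+5x)$ and $1/z(EX)=15-1/(12+5x)$. If $X$ starts with $2$, then
$$[0;1_4,X]=\frac{3+2x}{5+3x},\qquad [0;2_2,1_2,X]=\frac{5+3x}{12+7x}.$$
Hence $1/z(DX)=15+x/(5+3x)$ and $1/z(EX)=15-x/(5+3x)$. This proves \eqref{e.DE}.

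At a node with branches $X$ and $Y$, formula \eqref{e.junction} reads
$$5\lambda_k(A)=\frac1{z(DX)}+\frac1{z(DY)}-15=15+S. \qedhere$$
\end{proof}

For an infinite word $P$ in $D$ and $E$, formula \eqref{e.DE} expresses $z(P)$ as a convergent continued fraction $1/(15\pm1/(15\pm\cdots))$. In particular, $z(P)$ does not depend on the first digit. Together with Lemma \ref{l.junction}, this gives:

\begin{corollary}\label{c.sym}
If a bi-infinite word in $D$ and $E$ contains $DD$, then the two sequences that it represents have the same Markov value, namely $3+\frac15\sup S$, where the supremum runs over its nodes.
\end{corollary}

\begin{remark}
The following explanation is not used in the proofs. Words in $D$ and $E$ code geodesics of the modular torus that avoid the simple closed geodesic $\overline{2_21_2}$. The complement of that geodesic is a pair of pants, and its reflection does not extend to the torus. Equalities of traces between non-conjugate words were studied by Horowitz \cite{Ho}. The word $\overline D$ gives $\sqrt{229}/5$, which is one of the values considered in \cite{CM}.
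\end{remark}

\subsection{Four types of tails}
A tail has \emph{type} $D$ if its first run has length $4$, and type $E$ if its first two runs have length $2$. It has type $F$ if its first run has length $2$ and its second does not. It has type $G$ if its first run has length different from $2$ and $4$.

\begin{lemma}\label{l.types}
According to the type of $X$, the number $10^6z(X)$ lies in
$$\begin{array}{ll}
G:\ [65963.0,\,66353.5],&\quad D:\ [66369.7,\,66374.8],\\
E:\ [66961.1,\,66966.3],&\quad F:\ [66983.2,\,67114.1].
\end{array}$$
\end{lemma}

\begin{proof}
By Lemma \ref{l.table}, we always have $14.9\leq1/z(X)\leq15.16$. This gives the two outermost bounds and, by \eqref{e.DE}, the intervals for $D$ and $E$.

For type $G$, either $X$ starts with $1$ and $[0;X]\geq0.61733$, or it starts with $2$ and $[0;X]\leq0.41422$. In both cases $1/z(X)\geq15.0708$.

For type $F$, either $X$ starts with $1$ and $[0;X]\leq1.41439/2.41439$, or it starts with $2$ and $1/[0;X]\leq2+1/2.61324$. In both cases $1/z(X)\leq14.9291$.
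\end{proof}

We call a sequence $A$ \emph{admissible} if $m(A)\leq3.02667$. Such a sequence belongs to $\Omega$, and all its nodes have sum at most $0.13335$.

\begin{lemma}\label{l.adm}
In an admissible sequence:
\begin{itemize}
\item[(i)] a tail that follows a run of length $4$ does not have type $G$;
\item[(ii)] the branches of a node have type $D$ or $E$, and they do not both have type $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from Lemma \ref{l.junction}. In view of (i), a branch of type $F$ would give $10^6S\geq66983.2+66369.7>133350$. Two branches of type $E$ would give $10^6S\geq2\cdot66961.1>133350$.
\end{proof}

\subsection{Comparison of two tails}
Put
$$\zeta:=z(DDD\cdots)=\frac{\sqrt{229}-15}2=0.06637297\dots,\qquad r:=\zeta^2=0.0044053\dots,$$
and $c:=2\log(0.066963/\zeta)=0.01770\dots$. If a tail $X$ begins with $k-1$ letters $D$ or $E$, let $X_k$ be the tail that follows them.

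\begin{lemma}\label{l.compare}
Suppose that $X$ and $X'$ begin with the same $k-1$ letters, of which $d$ are $D$ and $e$ are $E$. Then
\begin{equation}\label{e.compare}
z(X')-z(X)=(-1)^d\,\omega\,\big(z(X'_k)-z(X_k)\big),\qquad \omega:=\prod_{l<k}z(X_l)z(X'_l).
\end{equation}
If $e\leq6$, then $|\log(\omega/r^{k-1})-ce|\leq0.0013$, and so $0.998\leq\omega/r^{k-1}\leq1.114$.
\end{lemma}

\begin{proof}
Formula \eqref{e.compare} follows from \eqref{e.DE} by induction.

If the $l$th letter is $E$, then $|\log(z(X_l)/0.066963)|<5\cdot10^{-5}$ by Lemma \ref{l.types}. The remaining letters form at most $e+1$ blocks of $D$'s. Every tail $Y$ satisfies $|z(Y)-\zeta|<742\cdot10^{-6}$ and
$$|z(DY)-\zeta|=\zeta\, z(DY)\,|z(Y)-\zeta|\leq|z(Y)-\zeta|/226.$$
So the sum of $|\log(z(X_l)/\zeta)|$ over one block is at most $742/(225\cdot66369.7)<5\cdot10^{-5}$. The same bounds hold for $X'$. The total error is therefore at most $2(2e+1)\cdot5\cdot10^{-5}\leq0.0013$.
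\end{proof}

\subsection{Regular words}
A bi-infinite word is \emph{regular} if it consists of blocks $D^p$, with $p\geq3$ odd, separated by single letters $E$. A \emph{corner} is a node formed by the first two or the last two letters of a block. Its branches have the form
$$D^{p-2}E\cdots\qquad\textrm{and}\qquad ED^qE\cdots,$$
where $D^p$ is its own block and $D^q$ is the neighbouring one. We say that the corner has \emph{shape} $(p,q)$ and \emph{depth} $\min\{p-1,q+2\}$. Put
$$S_\infty:=\zeta+\frac1{15-\zeta}=0.133335943975\dots.$$

\begin{lemma}\label{l.corner}
In a regular word, a corner of depth $s$ has a sum $S$ satisfying
$$586\cdot10^{-6}\,r^{s-1}\leq S_\infty-S\leq667\cdot10^{-6}\,r^{s-1},$$
and all other nodes have sum less than $0.1328$. In particular, regular words represent admissible sequences, and a deeper corner has a larger sum.
\end{lemma}

\begin{proof}
Compare the two branches with $DDD\cdots$ and $EDDD\cdots$. They first differ from these words at the indices $p-1$ and $q+2$. In each case a letter $E$ replaces a letter $D$, after an odd number of $D$'s. By Lemmas \ref{l.types} and \ref{l.compare}, a replacement at index $k$ decreases $z$ by an amount between $586\cdot10^{-6}r^{k-1}$ and $664\cdot10^{-6}r^{k-1}$. The two indices have different parities, so they are distinct, and the estimate follows. At any other node, both branches have type $D$.
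\end{proof}

\section{Local uniqueness}\label{s.unique}

In this section $U$ is a periodic regular word, with $n$ letters in its period, of one of the following kinds.
\begin{itemize}
\item[(I)] The period is $D^aED^bE$, where $b\geq3$ and $a\geq b+6$ are odd, and $n=a+b+2$.
\item[(II)] The period is $D^{15}ED^3ED^5E$, and $n=26$.
\end{itemize}
With $a=2i+1$ and $b=2j+1$, the word (I) represents $\overline{W_{i,j}}$ and $\overline{W_{i,j}^\sharp}$. The word (II) represents $\overline w$.

The deepest corners of $U$ will be called \emph{top corners}. In case (I) they have shape $(a,b)$ and depth $b+2$. They are the two ends of each block $D^a$, and they have the same sum by symmetry. In case (II) they have shape $(15,5)$ and depth $7$, and they are the left ends of the blocks $D^{15}$. Let $S_0$ be their sum. By Corollary \ref{c.sym} and Lemma \ref{l.corner}, the Markov value of $U$ is
$$t:=3+S_0/5=3.026667188\dots.$$

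Let $P$ and $Q$ be the branches of a top corner, of types $D$ and $E$ respectively. Both are periodic with period $n$, and the letter $E$ occurs at the following indices modulo $n$:
$$\begin{array}{c|c|c}
&Q&P\\ \hline
\textrm{(I)}&1,\ b+2&a-1,\ a+b\\
\textrm{(II)}&1,\ 7,\ 11&14,\ 18,\ 24
\end{array}$$
When we speak of the letters preceding a letter of a branch, we include the two letters $D$ of the node. Let $\Delta_k$ be the number of $E$'s among the first $k-1$ letters of $Q$, minus the corresponding number for $P$. The following facts can be read from the table.
\begin{itemize}
\item[(P1)] Each $E$ is preceded by $DD$ and followed by $D$. Each of $P$ and $Q$ has at most six $E$'s among its first $2n$ letters.
\item[(P2)] For each $k$, the $k$th letter is preceded by $DD$ in at least one of $P$ and $Q$.
\item[(P3)] We have $0\leq\Delta_k\leq3$. If $\Delta_k=0$ and the $k$th letters of $P$ and $Q$ differ, then $k\equiv1\pmod n$. For such an index $k>1$, the $k$th letter of $P$ is preceded by $EDD$.
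\item[(P4)] If the $k$th letter of $P$ is not preceded by $DD$, then $\Delta_k\leq2$ and the $k$th letters of $P$ and $Q$ are both $D$.
\end{itemize}

Let $X\in\{P,Q\}$. Let $X'$ be a branch of a node of an admissible sequence, and suppose that it begins with the first $k-1$ letters of $X$. We say that $X'$ \emph{deviates at $k$} if the type of $X'_k$ is not the $k$th letter of $X$. Put
$$\delta:=10^6\big(z(X'_k)-z(X_k)\big).$$

\begin{lemma}\label{l.sizes}
If $X'$ does not deviate at $k$, then $|\delta|\leq5.2$. Otherwise, one of the following occurs:
\begin{itemize}
\item[(i)] $D$ is replaced by $E$, and $588.1\leq\delta\leq596$;
\item[(ii)] $E$ is replaced by $D$, and $-596\leq\delta\leq-588.1$;
\item[(iii)] $D$ is replaced by $F$, and $\delta\geq610.2$;
\item[(iv)] $D$ is replaced by $G$, and $-410\leq\delta\leq-16.8$.
\end{itemize}
If the $k$th letter is preceded by $DD$, then only (i) and (ii) are possible.
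\end{lemma}

\begin{proof}
If the $k$th letter is preceded by $DD$, then $X'_k$ is a branch of a node, so it has type $D$ or $E$ by Lemma \ref{l.adm}. By (P1), this is the case whenever the $k$th letter of $X$ is $E$. So the list is complete.

A letter $D$ of $X$ is followed by $D$ or $E$, and a letter $E$ is followed by $D$. By \eqref{e.DE} and Lemma \ref{l.types}, the number $10^6z(X_k)$ therefore lies in $[66370.3,66373.0]$ if the letter is $D$, and in $[66962.9,66963.0]$ if it is $E$. Subtracting these intervals from those of Lemma \ref{l.types} gives the bounds.
\end{proof}

\begin{lemma}\label{l.one}
Let $k\leq2n$. Consider a node of an admissible sequence, with sum $S$, whose branches begin with the first $k-1$ letters of $P$ and of $Q$. Suppose that exactly one of them deviates at $k$. Let $\delta$ be its deviation, and let $d$ be the number of $D$'s among its first $k-1$ letters. Then $S-S_0$ has the sign of $(-1)^d\delta$, and
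$$|S-S_0|\geq10^{-5}r^{k-1}.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{l.compare} to both branches, and note that $0.998\cdot16.8-1.114\cdot5.2>10$.
\end{proof}

When both branches deviate at the same index, the two changes can nearly cancel. The next proof shows that they never cancel completely, because each extra letter $E$ multiplies the weight $\omega$ by about $1.018$.

\begin{proposition}\label{p.unique}
Let $1\leq K\leq2n$. If a node of an admissible sequence has sum $S$ with
$$|S-S_0|<10^{-6}r^{K-1},$$
then its branches begin, in some order, with the first $K$ letters of $P$ and of $Q$.
\end{proposition}

\begin{proof}
Since $S>0.1328$, the branches do not both have type $D$. By Lemma \ref{l.adm}, one of them, $P'$, has type $D$ and the other, $Q'$, has type $E$.

Suppose that the conclusion fails. Let $k$ be the first index at which $P'$ deviates from $P$ or $Q'$ deviates from $Q$, so that $2\leq k\leq K$. By Lemma \ref{l.one}, both branches deviate at $k$. Let $\delta_P,\delta_Q$ be the deviations and $\omega_P,\omega_Q$ the weights in \eqref{e.compare}. Put $\rho=\omega_Q/\omega_P$ and $\Delta=\Delta_k$. The numbers of $D$'s before the index $k$ differ by $\Delta$, so
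$$|S-S_0|=10^{-6}\,\omega_P\,N,\qquad N:=|\delta_P+(-1)^\Delta\rho\,\delta_Q|.$$
As $\omega_P\geq0.998\,r^{k-1}$, we will reach a contradiction by proving that $N\geq1.01$.

Lemma \ref{l.compare} gives $|\log\rho-c\Delta|\leq0.0026$. Consequently,
$$0.997\leq\rho\leq1.058,\qquad \rho\geq1.0152\ \textrm{ if }\Delta\geq1,\qquad \rho\leq1.0206\ \textrm{ if }\Delta=1.$$
By (P2), at least one of the deviations is of kind (i) or (ii) in Lemma \ref{l.sizes}. If the other is of kind (iv), then $N>150$.

We may thus assume that neither deviation is of kind (iv). Each of them is then at least $588.1$ in absolute value. It is positive if the letter replaced is $D$, and negative if it is $E$. We may also assume that the two terms in $N$ have opposite signs, which means that
\begin{equation}\label{e.parity}
\textrm{the $k$th letters of $P$ and $Q$ are equal if and only if $\Delta$ is odd.}
\end{equation}
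There are three cases.
\begin{itemize}
\item Suppose that $\Delta=0$. By \eqref{e.parity} and (P3), the $k$th letter of $P$ is a $D$ preceded by $EDD$. Then $P'_k$ is a branch of a node whose other branch has type $E$. By Lemma \ref{l.adm}, $P'_k$ has type $D$. So $P'$ does not deviate at $k$, and this case does not occur.
\item Suppose that $\Delta\geq1$ and that $\delta_P$ is of kind (i) or (ii). Then
$$N\geq1.0152\cdot588.1-596>1.03.$$
\item Suppose that $\Delta\geq1$ and that $\delta_P$ is of kind (iii). By (P4) and \eqref{e.parity}, we have $\Delta=1$. By (P2), $\delta_Q$ is of kind (i). Hence
$$N\geq610.2-1.0206\cdot596>1.9.$$
\end{itemize}
This proves the proposition.
\end{proof}

\section{Isolated points of multiplicity two}\label{s.A}

Here $U$ is of kind (I), so that $t=t_{i,j}$.

\begin{proposition}\label{p.A}
If $|m(A)-t|<10^{-7}r^{2n}$, then $A$ is one of the two sequences represented by $U$, up to a shift.
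\end{proposition}

\begin{proof}
The sequence $A$ is admissible. By Lemmas \ref{l.junction} and \ref{l.identity}, all its nodes satisfy
\begin{equation}\label{e.ceilingA}
S<S_0+5\cdot10^{-7}r^{2n},
\end{equation}
and some node satisfies $|S-S_0|<5\cdot10^{-7}r^{2n}$. The word $U$ is invariant under reversal, up to a shift. So Proposition \ref{p.unique} shows that $A$ agrees with $U$ along a stretch of at least $4n+2$ letters.

Suppose that this stretch, extended as far as possible to the right, ends at some position. Among the top corners contained in it, take the last one that is the left end of a block $D^a$ and the last one that is the right end of such a block. For each of them, the right branch deviates at an index $k\leq n$, while the left branch agrees with that of $U$ for at least $n$ letters. The deviation $\delta$ is the same for both corners.

The number of $D$'s between the two corners is $a-2$ or $b+2$, which is odd. So $(-1)^d\delta>0$ for one of them. By Lemma \ref{l.one}, that corner has
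$$S\geq S_0+10^{-5}r^{n-1},$$
contrary to \eqref{e.ceilingA}. The stretch is therefore infinite to the right, and by symmetry it is infinite to the left.
\end{proof}

\subsection{Proof of Theorem \ref{t.A}}
By Corollary \ref{c.sym}, both $\overline W$ and $\overline{W^\sharp}$ have Markov value $t$. By Proposition \ref{p.A}, the point $t$ is isolated in $M$, and no other sequence has this value. It also follows that different pairs $(i,j)$ give different values.

It remains to see that the two classes are distinct. In $\overline W$, every longest string of consecutive runs of length $4$ begins and ends with $2_4$. In $\overline{W^\sharp}$, every such string begins and ends with $1_4$. Shifts and reversal preserve this property. \qed

\subsection{Proof of Corollary \ref{c.A}}
The two numbers have Lagrange value $t$. They are inequivalent because their continued fractions have no common tail.

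Conversely, let $\alpha$ have Lagrange value $t$. Every bi-infinite limit of forward shifts of its digits has Markov value at most $t$, and some limit $A$ has Markov value $t$. By Theorem \ref{t.A}, $A$ is a shift of $\overline W$ or of $\overline{W^\sharp}$. So the digits of $\alpha$ contain arbitrarily long blocks of $A$.

If all these blocks came to an end, shifting to their endpoints would give a limit $A'\neq A$ that coincides with $A$ on a half-line, after a suitable shift of $A$. We would then have $m(A')=t$, although $A'$ is not periodic. This contradicts Theorem \ref{t.A}. Hence the digits of $\alpha$ are eventually those of $A$. \qed

\section{An even period in $M\setminus L$}\label{s.B}

Now $U$ is of kind (II), so that $t=m(\overline w)$. One period of $U$ contains $29$ runs and $104$ digits. Shifting by this period exchanges $1$ and $2$, which is why $\overline w$ has minimal period $208$. At a top corner of $U$, the right branch is $P$ and the left branch is $Q$. We take
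$$J:=(t,\ t+2\cdot10^{-4}r^{50}).$$

\subsection{Self-replication to the right}

\begin{proposition}\label{p.B}
If $m(A)\in J$, then some node of $A$ has a branch equal to $P$.
\end{proposition}

\begin{proof}
The sequence $A$ is admissible, all its nodes satisfy
\begin{equation}\label{e.ceilingB}
S<S_0+10^{-3}r^{50},
\end{equation}
and some node $H_0$ has $S>S_0$. Since $10^{-3}r^{50}<10^{-6}r^{48}$, Proposition \ref{p.unique} applies to $H_0$ with $K=49$. After reversing $A$ if necessary, the left branch of $H_0$ begins with $49$ letters of $Q$, and its right branch begins with $49$ letters of $P$.

Suppose that the right branch first deviates from $P$ at an index $26u+k$, where $u\geq1$ and $1\leq k\leq26$. Let $H_1,\dots,H_u$ be the successive top corners to the right of $H_0$. The right branch of $H_u$ deviates at $k$, and that of $H_{u-1}$ deviates at $k+26$. The left branches of both begin with at least $49$ letters of $Q$.

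Assume first that $k\leq23$. There are $23$ letters $D$ between $H_{u-1}$ and $H_u$, so $(-1)^d\delta>0$ for one of them. Lemma \ref{l.one} gives $S\geq S_0+10^{-5}r^{48}$ at that node, contrary to \eqref{e.ceilingB}.

The letters of $P$ at the indices $24$, $25$, $26$ are $E$, $D$, $D$. They are preceded in $P$ by $21$, $21$, $22$ letters $D$ respectively. By Lemmas \ref{l.adm} and \ref{l.sizes}, we have $(-1)^d\delta>0$ at $H_u$ in each of the following cases:
\begin{itemize}
\item $k=24$, because $E$ can only be replaced by $D$;
\item $k=26$, because $G$ cannot follow $D$;
\item $k=25$, if $D$ is replaced by $G$.
\end{itemize}
In these cases Lemma \ref{l.one} again contradicts \eqref{e.ceilingB}.

The remaining case is $k=25$, with $D$ replaced by $E$ or $F$. Consider the node formed by the letters $22$ and $23$ of the right branch of $H_u$. Its left branch begins with $DD$. Its right branch is $EY$, where $Y$ has type $E$ or $F$. Therefore
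$$S\geq\frac1{15+0.0663748}+\frac1{15-0.0669611}>0.133338>S_\infty+2\cdot10^{-6},$$
which also contradicts \eqref{e.ceilingB}.
\end{proof}

\subsection{A Cantor set of entries from the left}
Let $\gamma$ be any infinite concatenation of the words $D^3E$ and $D^5E$. Let $B_\gamma$ be a sequence with a node $H_0$ whose right branch is $P$ and whose left branch, read from right to left, is
$$Q_\gamma:=ED^5ED^3ED^{15}\;ED^5ED^3ED^{13}\;ED^3E\;\gamma.$$

\begin{proposition}\label{p.entries}
We have $m(B_\gamma)=3+\big(z(P)+z(Q_\gamma)\big)/5\in J$.
\end{proposition}

\begin{proof}
The underlying word is regular. The branch $Q_\gamma$ first deviates from $Q$ at the index $51$, where $E$ replaces $D$ after $44$ letters $D$. By Lemmas \ref{l.compare} and \ref{l.sizes}, the sum $S$ of $H_0$ satisfies
$$0<S-S_0\leq664\cdot10^{-6}r^{50}.$$
So $3+S/5\in J$, and it suffices to check that every other node has a smaller sum.

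The corners of shape $(15,5)$ are the left ends $H_u$, $u\geq-1$, of the blocks $D^{15}$. All of them have right branch $P$. For $u\geq1$, the left branch of $H_u$ consists of $u$ periods of $Q$ followed by $Q_\gamma$. By \eqref{e.compare}, the sum of $H_u$ is closer to $S_0$ than that of $H_0$. The left branch of $H_{-1}$ deviates at the index $25$, where $E$ replaces $D$ after $21$ letters $D$. So the sum of $H_{-1}$ is less than $S_0$.

Every other corner has shape $(15,3)$, $(13,3)$, $(5,q)$ or $(3,q)$, and hence depth at most $5$. By Lemma \ref{l.corner}, these corners and all the remaining nodes have sums less than $S_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t.B}}
Item (a) is Proposition \ref{p.B}.

By (a), a periodic sequence with Markov value in $J$ would be a shift of $\overline w$ or of its reversal. But $m(\overline w)=t\notin J$. Since $J$ is open and $L$ is the closure of the Markov values of periodic sequences, we obtain (b).

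Finally, by \eqref{e.DE}, the words $D^3E$ and $D^5E$ induce two M\"obius contractions of the interval $[1/15.16,\,1/14.9]$. Their images are disjoint by Lemma \ref{l.types}, because the words differ at their fourth letter. The numbers $z(\gamma)$ form the attractor of these two maps, which has positive Hausdorff dimension. By Proposition \ref{p.entries}, $J\cap M$ contains a M\"obius image of this attractor. This proves (c). \qed

\end{document}
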